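\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\wa}{\widehat\alpha}
\DeclareMathOperator{\mult}{mult}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{\bf Points in space with Waldschmidt constant\\ at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the finite sets in linear general position in $\PP^3$ whose
Waldschmidt constant is at most two, that is, whose blow-up has
pseudo-effective anticanonical class.
\end{abstract}

For a finite set $Z\subset\PP^3(\CC)$ let $\alpha(mZ)$ be the least degree of
a surface, possibly reducible or non-reduced, with multiplicity at least $m$
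in all points of $Z$. The Waldschmidt constant of $Z$ is
$\wa(Z)=\inf_m\alpha(mZ)/m$. One would like to know the sets for which it is
small. In the plane they have been listed for values below $5/2$
\cite{DST,FG}. In space less is known. Bauer and Szemberg \cite{BS} describe
the sets for which $\alpha(mZ)$ starts to grow as slowly as possible, and
Nagel and Trok \cite{NT} compute the constant for up to six points in linear
general position.

The critical value in space is two: one has $\wa(Z)\le2$ if and only if the
anticanonical class of the blow-up of $Z$ is pseudo-effective. Points on a
quadric have this property, and so do the nodes of a quartic. The difficulty
in finding all other sets is that no bound on $m$ is given in advance, and
that the infimum need not be attained. Chudnovsky's bound
$\wa(Z)\ge(\alpha(Z)+2)/3$ from \cite{Ch} predicts only $\wa(Z)\ge5/3$ for
sets which do not lie on a quadric.

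We solve the problem for points in linear general position. We omit one of ten
points and use the quadric through the others, a technique applied to sextics
with triple points in \cite{EPS,St}. The blown-up quadric is a rational
surface with $K^2=-1$. We study it by means of the classes $-K+e$, with $e$ an
exceptional curve, as is done for Coble surfaces in \cite{DZ,CD}. The result
is that there is just one further family. Its configuration of three cones
occurs in the sextics of type $(4,4,4)$ of \cite{EPS,St}.

\begin{theorem}
Let $Z\subset\PP^3(\CC)$ be a finite set with no four points in a plane. Then
$\wa(Z)\le2$ if and only if one of the following holds.
\begin{enumerate}
\item[\rm(A)] $Z$ lies on a quadric.
\item[\rm(B)] There is a quartic $S$ which is singular in all points of $Z$.
\item[\rm(C)] There are quadric cones $K_1,K_2,K_3$ such that the vertex of
$K_i$ lies on $K_{i+1}$ but not on $K_{i-1}$ (indices modulo $3$), and $Z$
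consists of the three vertices and seven or eight common points of the cones.
In this case we put $S=K_1+K_2+K_3$.
\end{enumerate}
If {\rm(B)} or {\rm(C)} holds but not {\rm(A)}, then $\wa(Z)=2$, and every
surface of degree $2n$ with multiplicity at least $n$ in the points of $Z$ is
a multiple of $S$.
\end{theorem}

Case (B) is made more precise in Proposition~\ref{twelve}. We do not treat
sets with four coplanar points, and we do not compute the constant in
case~(A).

\section{Nine points}

In this section and in Sections 2.1 and 2.2 we fix ten points
$P_1,\dots,P_{10}$, no four in a plane, which do not lie on a quadric. They
impose independent conditions on quadrics. Let $Q_k$ be the unique quadric
through all of them except $P_k$. It is irreducible and does not contain
$P_k$. At most seven of the points lie on a twisted cubic, because there is a
quadric through a twisted cubic and any two points. On a blow-up of $\PP^3$ we
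write $H$ for the class of a plane and $E_i$ for the exceptional divisor over
$P_i$.

We shall use the following consequence of Zariski decomposition and the Hodge
index theorem.
\begin{itemize}
\item[$(*)$] Let $A$ be nef and big on a smooth projective surface. The
irreducible curves orthogonal to $A$ are numerically independent, and every
pseudo-effective class orthogonal to $A$ is a non-negative combination of
them.
\end{itemize}

The quartic curve $C_{jk}=Q_j\cap Q_k$ contains exactly eight of the points.
If it is singular in one of them, say $P_v$, then the pencil spanned by $Q_j$
and $Q_k$ contains a cone with vertex $P_v$.

\begin{lemma}\label{eight}
For the curve $C_{jk}$ there are three possibilities.
\begin{enumerate}
\item[\rm(i)] It is smooth in the eight points, and it is either irreducible
or the union of a twisted cubic through six of them and a line through the
other two.
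\item[\rm(ii)] It is irreducible, with a double point in one of the eight
points.
\item[\rm(iii)] It is the union of a line and a twisted cubic through seven of
the points.
\end{enumerate}
\end{lemma}

\begin{proof}
A line contains at most two of the points and a conic at most three. So if all
components are lines or conics, then $C_{jk}$ consists of four lines through
disjoint pairs of points. Two of these lines meet, and we find four coplanar
points. Hence the curve is an irreducible quartic of arithmetic genus one, or
a twisted cubic and a line. The cubic contains six or seven points.
\end{proof}

We call the pair $\{j,k\}$ {\sl good\/} in case (i), and {\sl bad\/}
otherwise. For a good pair the class
$$
B_{jk}=2H-\sum_{i\ne j,k}E_i
$$
is nef, since it has degree zero on each component of the base curve of the
pencil. Therefore $B_{jk}^2$ is non-negative on effective divisors. For a
surface of degree $d$ with multiplicities $m_i$ this means that
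\begin{equation}\label{good}
\sum_{i\ne j,k}m_i\le 4d\;.
\end{equation}

We call the index $k$ {\sl conical\/} if $Q_k$ is a cone whose vertex is one
of our points. We then denote the vertex by $P_{v(k)}$.

\begin{lemma}\label{conical}
There is at most one quadric cone with vertex $P_v$ through seven or more of
the other nine points. There are at most three conical indices.
\end{lemma}

\begin{proof}
Two such cones have five of the nine points in common. After projection from
$P_v$ no three of these are collinear, so they determine the conic. In
particular $v$ is injective.

Let $j\ne k$ be conical, and suppose that $v(j)\ne k$ and $v(k)\ne j$. Then
$C_{jk}$ is singular in two of the eight points. So it consists of the line
joining these two and a twisted cubic through all eight, which is impossible.
Hence $v(j)=k$ or $v(k)=j$. For $n$ conical indices this gives
$\binom n2\le n$.
\end{proof}

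Now fix an index $k$ which is not conical. We call $j$ good or bad if the pair
$\{j,k\}$ is so. Let $X$ be the minimal resolution of the blow-up of $Q_k$ in
the nine points, with exceptional curves $e_j$ and canonical class
$K=-2H+\sum e_j$. We have $K^2=-1$, and $|{-K}|$ is empty because $Q_k$ is
unique. The nine classes $C_j=-K+e_j$ are linearly independent, and
$$
K\cdot C_j=0\;,\qquad C_j^2=0\;,\qquad C_i\cdot C_j=1\quad(i\ne j)\;.
$$
If $j$ is good, then $C_j$ is nef.

A bad index $j$ gives an irreducible curve on $X$ of class $-K+\beta$, with
$K\cdot\beta=0$ and $\beta^2=-2$. In case (ii) it is a {\sl singular
quartic\/}, with $\beta=e_j-e_v$ if $P_v$ is the double point. In case (iii)
it is a twisted cubic $T$ through seven points, which we simply call a
{\sl cubic\/}. If $T$ misses $P_j$ and $P_{j'}$ (and $P_k$), then
$\beta=e_j+e_{j'}-f$. Here $f$ is one of the two classes with $f^2=0$,
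$f\cdot H=1$ and $f\cdot e_i=0$ for all $i$.

\begin{lemma}\label{bad}
There are at most four bad indices $j$ and at most two cubics on $X$. If there
are two cubics, they miss disjoint pairs of points and have different
classes $f$. Otherwise there are at most three bad indices.
\end{lemma}

\begin{proof}
Two different curves $-K+\beta$ and $-K+\beta'$ have intersection number
$\beta\cdot\beta'-1$, so $\beta\cdot\beta'\ge1$. For two singular quartics
this says that $v\ne v'$, and that $v=j'$ or $v'=j$. So there are at most
three of them. For a singular quartic and a cubic it says that the cubic
misses $P_v$ but not $P_j$. So in the presence of a cubic there is at most one
singular quartic. For two cubics it says that they miss disjoint pairs and
that $f\cdot f'=1$. This leaves no room for a third cubic or a singular
quartic.
\end{proof}

\begin{proposition}\label{nine}
Suppose that the ten points have Waldschmidt constant at most two, and let $k$
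be a non-conical index. Then one of the following holds.
\begin{enumerate}
\item[\rm(a)] The system $|{-2K}|$ on $X$ contains a reduced curve.
\item[\rm(b)] There are at least three bad indices $j$, and for each of them
$P_j$ is a singular point of one of the curves $C_{ik}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For small rational $\ep>0$ there is an effective $\QQ$-divisor of degree
$2+\ep$ with multiplicity at least one in the ten points. Write it as
$aQ_k+D'$, where $D'$ does not contain $Q_k$. As $\mult_{P_k}D'\ge1$, the
degree of $D'$ is at least one, so $a\le(1+\ep)/2$. The divisor $D'/(1-a)$ has
multiplicity at least one in the other nine points, and its degree $2+\ep'$
tends to two with $\ep\to0$. On the blow-up of the nine points it gives an
effective divisor $D''$ of class $(2+\ep')H-\sum E_i$. By restricting to $X$
we see that $-K$ is pseudo-effective.

A cubic $T$ has normal bundle $\mathcal O(-2)^{\oplus2}$ in this blow-up, and
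$D''\cdot T=-1+3\ep'$. If an effective divisor $D$ has multiplicity $n$ along
$T$, then its leading term is a non-zero section of
$S^nN_T^*\otimes\mathcal O_T(D)$, so $2n+D\cdot T\ge0$. We apply this to a
multiple of $D''$ and find in the limit that $-K-\frac12T$ is
pseudo-effective.

The sum $A$ of the good $C_j$ is nef and big by Lemma~\ref{bad}, and
$A\cdot K=0$. By $(*)$ there is a unique expression
$$
-K\equiv\sum a_DD\;,\qquad a_D>0\;,
$$
with irreducible curves $D$ orthogonal to all good $C_j$. Every cubic occurs
with coefficient at least $\frac12$. Every singular quartic occurs as well,
since it is negative on $-K$.

For a curve $D$ in the sum put $\mu=K\cdot D$. Then $\mu=e_j\cdot D$ for all
good $j$, so $\mu\ge0$. The class $\beta_D=D+\mu K$ is orthogonal to $K$ and
to the good $C_j$. Such classes form an even negative definite lattice of rank
$1+b$, where $b$ is the number of bad indices. By adjunction
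$$
\beta_D^2-\mu(\mu-1)=2p_a(D)-2\ge-2\;.
$$
If $\mu\ge2$, then $\mu=2$ and $D\in|{-2K}|$, so (a) holds. We may therefore
assume that $\mu\le1$ for all $D$. Then $\beta_D^2=-2$, because $|{-K}|$ is
empty. Furthermore
$$
\sum a_D\mu_D=1\;,\qquad\sum a_D\beta_D=0\;,\qquad
\beta_D\cdot\beta_{D'}=D\cdot D'+\mu_D\mu_{D'}\ge0\quad(D\ne D')\;.
$$
So the $\beta_D$ form a disjoint union of extended Dynkin diagrams, and on
each of them the $a_D$ are proportional to the usual multiplicities. Each
diagram contains a curve with $\mu=1$, since the curves are independent. Any
two curves with $\mu=1$ are joined in the diagram. Hence there is only one
diagram. It has at most $b+2$ vertices.

If the diagram is of type $\widetilde A$, then all $a_D$ are equal to $1/n$,
where $n\le3$ is the number of curves with $\mu=1$. The value $n=1$ is
impossible, and $n=2$ gives (a). For $n=3$ the diagram is $\widetilde A_2$,
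and there is no cubic.

A curve with $\mu=0$ passes only through points with bad index, so through at
most four points. If it has degree $d>0$, the sum of its multiplicities is
$2d$. Unless it is a line through two of the points, any two multiplicities
add up to at most $d$. Then there are four points, each of multiplicity $d/2$.
But such a curve lies in the plane through any three of them, which is absurd.
So a curve with $\mu=0$ is a line joining two points with bad index, or the
curve over the vertex if $Q_k$ is a cone.

We now distinguish cases according to the number of cubics.

Suppose there is no cubic. If $b=0$, the diagram is $\widetilde A_1$ and (a)
holds. Otherwise consider a singular quartic $-K+e_j-e_v$. It has intersection
number one with $C_v$, so $v$ is bad. Thus $j\mapsto v$ is a permutation of
the bad indices without fixed points. If $b=2$, the sum of the two singular
quartics lies in $|{-2K}|$. If $b=3$, we are in case (b).

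Suppose there is one cubic. Then $b\le3$, so either (a) holds or the diagram
is $\widetilde D_4$. In the latter case at least three curves have $\mu=0$.
But a smooth quadric contains at most two sides of a triangle, and a cone
contains at most one if its vertex is not a corner. So there are at most two
such curves.

Finally suppose there are two cubics $T$ and $T'$. Both have coefficient
$\frac12$, and they are joined in the diagram, which has at most six vertices.
Either (a) holds or the diagram is $\widetilde D_5$, with
$$
-K\equiv\tfrac12(T+T')+\tfrac14(L_1+L_2+L_3+L_4)\;.
$$
Intersecting with $H$ and the $e_j$ we see that the $L_i$ are lines, and that
two of them pass through each of the four points with bad index. So $Q_k$ is
smooth, and there are two lines in each ruling. The lines of one ruling meet
$T$ twice and $T'$ once. Two of the four points lie on $T$ and the other two
on $T'$. Hence each of the two lines of this ruling joins a point $P_j$ on $T$
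to a point off $T$. Together with $T$ it forms a curve $C_{ik}$, which is
singular in $P_j$. The other ruling does the same for the two points on $T'$.
This is case (b).
\end{proof}

\section{Sets of ten or more points}

\subsection{Cones}

Suppose that there are conical indices and that $v$ permutes them. By
Lemma~\ref{conical} their number $m$ is two or three. The sum of the
corresponding cones $Q_k$ has degree $2m$ and multiplicity $m$ in each of the
ten points. We then speak of a {\sl cycle of cones\/}.

\begin{lemma}\label{cycle}
Suppose that the ten points have Waldschmidt constant at most two. Then there
is a cycle of cones, or case {\rm(a)} of Proposition~\ref{nine} holds for some
non-conical index.
\end{lemma}

\begin{proof}
Assume that (b) holds for all non-conical indices.

Suppose first that no index is conical. Fix $k$. There are three indices $i$
for which $\{i,k\}$ is bad. By (b), applied to $i$, the point $P_k$ is
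singular on a curve $C_{li}$. So there is a cone with vertex $P_k$ through
this curve. It does not contain $P_i$, as it would otherwise be $Q_l$. By
Lemma~\ref{conical} we get the same cone for all three values of $i$. It
contains eight of the points and misses three, a contradiction.

So let $j$ be any conical index. There are at least six non-conical indices
$k\ne v(j)$. For each of them $\{j,k\}$ is bad, since $C_{jk}$ is singular in
$P_{v(j)}$. By (b) there is a cone with vertex $P_j$ through a curve $C_{ik}$,
and by Lemma~\ref{conical} it does not depend on $k$. If it missed two points,
then each of the six points $P_k$ would be one of these two. So it misses only
one point $P_l$. This means that $l$ is conical with $v(l)=j$. Thus every
conical index lies in the image of $v$, and $v$ is a permutation.
\end{proof}

\subsection{The tenth point}

The next lemma passes from divisors of degree close to two to a single
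surface.

\begin{lemma}\label{limit}
Let $k$ be non-conical. Let $S$ be a reduced surface of degree $2m$ through
$P_k$, with multiplicity at least $m$ in the other nine points. Assume that
$S$ does not contain $Q_k$, and that any two components of $S$ meet outside
$Q_k$. Let $D_\nu$ be a sequence of effective $\QQ$-divisors with multiplicity
at least one in the ten points and with $\deg D_\nu\to2$. After passing to a
subsequence we have
$$
D_\nu=c_\nu S+D'_\nu\;,\qquad D'_\nu\ge0\;,\qquad
c_\nu\to1/m\;,\qquad\deg D'_\nu\to0\;.
$$
\end{lemma}

\begin{proof}
Choose $c_\nu$ maximal such that $D'_\nu=D_\nu-c_\nu S$ is effective. We may
assume that $c_\nu$ converges to a number $c\le1/m$, and that one component
$S_0$ of $S$ occurs in no $D'_\nu$.

We work on the blow-up of the nine points. There the strict transform of $Q_k$
has class $M=2H-\sum_{i\ne k}E_i$. By \eqref{good} the multiplicities of $S$
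in these points are exactly $m$, so its strict transform has class $mM$. The
$D'_\nu$ give effective divisors whose classes tend to $(1-mc)M$.

Let $S_1$ be a component of $S$, of degree $d$ and with multiplicities $m_i$.
For good $j$ we have $B_{jk}^2\cdot M=0$, and therefore $B_{jk}^2\cdot S_1=0$.
This says that $m_j=\sum_{i\ne k}m_i-4d$ for all good $j$. This number is
positive. Otherwise there would be four bad indices, all with $m_i=d$, while
the points of multiplicity $d$ lie in a plane. Put $A=B_{ik}+B_{jk}$ for two
good indices $i$ and $j$. Then
$$
A^2\cdot S_1=2m_j>0\;,\qquad
A\cdot M\cdot S_1=(B_{ik}^2+B_{jk}^2)\cdot S_1=0\;.
$$
So on a resolution of $S_1$ the class $A$ is nef and big, and it is orthogonal
to the effective divisor $R$ cut out by the strict transform of $Q_k$.

Take $S_1=S_0$. Let $p$ be a point of $S_0\setminus Q_k$, and choose the
resolution such that there is a curve $G$ over $p$. It is not a component of
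$R$. The pull-back of $D'_\nu$ contains $G$ with coefficient at least
$\mult_pD'_\nu$. If this number does not tend to zero, then $(1-mc)R-\delta G$
is pseudo-effective for some $\delta>0$. This contradicts $(*)$. Hence
$\mult_pD'_\nu\to0$.

Every other component of $S$ meets $S_0$ outside $Q_k$, so its coefficient in
$D'_\nu$ tends to zero. Removing these components from $D'_\nu$ does not
change the limit class. The same argument now applies to every component, and
in particular $\mult_{P_k}D'_\nu\to0$. It follows that
$$
c\,\mult_{P_k}S\ge1\;.
$$
By Lemmas \ref{conical} and \ref{bad} there is a good pair which does not
contain $k$. So \eqref{good} gives $\mult_{P_k}S\le m$. Therefore $c=1/m$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of the Theorem]
In the cases (A), (B) and (C) we have $\alpha(mZ)\le2m$ for $m=1$, $2$ and $3$
respectively, so $\wa(Z)\le2$.

Conversely, suppose that $\wa(Z)\le2$ and that $Z$ does not lie on a quadric.
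Choose ten points of $Z$ which do not lie on a quadric. We first find a
surface $S$ as in Lemma~\ref{limit}.

If there is a cycle of cones, let $S$ be their sum and let $k$ be any
non-conical index. All components of $S$ pass through $P_k$.

Otherwise Lemma~\ref{cycle} gives a non-conical index $k$ with a reduced curve
in $|{-2K}|$. Its image on $Q_k$ is cut out by a quartic $F$. In each of the
nine points $dF$ is a multiple of $dQ_k$. These points impose independent
conditions on quadrics, so by adding to $F$ the product of $Q_k$ with a
quadric we make it singular in all nine. Let $S$ be the member of the pencil
$F+\lambda Q_k^2$ through $P_k$, and put $m=2$. As $S\cap Q_k$ is reduced, $S$
is reduced, and no two of its components have a common curve on $Q_k$. So any
two components meet outside $Q_k$.

Now take $D_\nu$ with multiplicity at least one in all points of $Z$ and with
$\deg D_\nu\to2$. Lemma~\ref{limit} shows that $S$ has multiplicity at least
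$m$ in every point of $Z$. For $m=2$ this is case (B). For $m=3$ the surface
is a cycle of three cones, and its triple points are the three vertices and
the common points of the cones. The cones do not lie in a pencil, so by
Lemma~\ref{eight} a common irreducible curve would be a line or a twisted
cubic. Such a curve passes through the vertex of every quadric cone containing
it, whereas no vertex lies on all three cones. Hence there are at most eight
common points, and we are in case (C).

Finally, let $D$ be a surface of degree $2n$ with multiplicity at least $n$ in
the points of $Z$. Lemma~\ref{limit}, applied to the constant sequence $D/n$,
gives $D=(n/m)S$. A surface of lower degree with these multiplicities does not
exist, as we could add arbitrary planes to it. So $\wa(Z)=2$.
\end{proof}

\begin{example}
Case (C) does occur. Let $Z$ consist of the four coordinate points and the
seven points $(w:x:y:z)=(1:\zeta:\zeta^2:\zeta^4)$ with $\zeta^7=1$. By a
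theorem of Chebotar\"ev, all minors of the matrix $(\zeta^{ij})_{0\le i,j<p}$
are non-zero if $\zeta$ has prime order $p$ (see \cite{SL}). So no four of the
eleven points are coplanar. They do not lie on a quadric, because the
monomials $wx$, $wy$, $wz$, $xy$, $xz$, $yz$ give six different powers of
$\zeta$. They are triple points of the sextic
$$
(wy-x^2)(wz-y^2)(wx-z^2)=0\;.
$$
By the Theorem no quartic is singular in all of them.
\end{example}

\begin{remark}
Let $Y$ be the blow-up of $\PP^3$ in points in linear general position. The
Theorem shows that $|{-3K_Y}|$ is non-empty as soon as $-K_Y$ is
pseudo-effective. In the example $|{-K_Y}|$ and $|{-2K_Y}|$ are both empty.

The hypothesis on coplanar points cannot be dropped. There are irreducible
sextics with ten triple points not on a quadric \cite{EPS}. Those classified
in \cite{St} all have five triple points in a plane.
\end{remark}

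\subsection{Quartics}

It remains to describe case (B). The last step of the proof is the argument
with binary codes introduced by Beauville \cite{Be}.

\begin{proposition}\label{twelve}
Suppose that $Z$ satisfies {\rm(B)} but not {\rm(A)}. Then either $S$ is
irreducible and $Z$ has at most twelve points, or $S$ is the union of two
quadric cones and $Z$ consists of their vertices and of points on their
intersection.
\end{proposition}

\begin{proof}
No cubic is singular in five points in linear general position, so $S$ does
not contain a plane. If $S$ is the union of two quadrics, then each of them
misses a point of $Z$, which has to be the vertex of the other. This gives the
second case.

Let $S$ be irreducible, and suppose that it has thirteen singular points in
$Z$, among which $P_1,\dots,P_{10}$ do not lie on a quadric. By \eqref{good}
and Lemma~\ref{conical} we can choose a point $P_i$ which has multiplicity
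exactly two and is not the vertex of any $Q_k$. Projection from $P_i$
represents $S$ birationally as a double plane. The branch sextic is not a
square, and it is singular in twelve points, no three of them collinear.

The sextic does not contain a double smooth conic. Such a conic would pass
through all but at most one of the twelve points, contrary to the choice of
$P_i$. Suppose that it contains exactly $l\ge1$ distinct lines. For $l\le5$
they carry at most $2l$ of the points. The remaining curve has at most $7$,
$4$, $1$, $0$, $0$ singular points for $l=1,\dots,5$. For $l=6$ each point
lies on two lines, so there are at most six. In no case do we reach twelve.
So the sextic is reduced and contains no line. With at most two components it
would have at most eleven singular points. Hence it consists of three conics
meeting in twelve nodes. Thus $S$ is birational to a $K3$ surface, and has
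only rational double points.

Let $z_1,\dots,z_{13}$ be the fundamental cycles of the thirteen points on the
minimal resolution. Together with $H$ they span a totally isotropic subspace
of the second cohomology modulo two, which has dimension $22$. So they satisfy
at least three independent relations. A relation says that a class
$\ep H-\sum_{i\in I}z_i$ with $\ep\in\{0,1\}$ is of the form $2D$. As $D^2$ is
even, $|I|\equiv2\ep\pmod4$.

If $|I|=2$, then $D^2=0$ and $h^0(2D)\ge3$ by Riemann--Roch, which gives a net
of planes through two points. If $|I|=4$, then $D$ is a $(-2)$-class
orthogonal to $H$. It is therefore supported over one singular point, although
$D\cdot z_i\ne0$ for four indices. If $|I|=6$, then $D$ is effective and six
points are coplanar. Hence $|I|\ge8$ for every non-trivial relation. But in a
three-dimensional space of relations each index occurs in at most four of the
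seven sets $I$, and $4\cdot13<7\cdot8$.
\end{proof}

\end{document}
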